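# One gadget for all activities: a Weierstrass theorem for the independence polynomial below the Shearer threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galanis, Goldberg and Štefankovič proved that, at each fixed activity below the Shearer threshold, the occupation ratios of bounded-degree graphs are dense in $\mathbb R$. We prove that they are dense as *functions* of the activity. On any compact interval below the threshold, every continuous function is a uniform limit of occupation ratios of bounded-degree trees. For analytic targets, the trees have size polylogarithmic in the inverse error. We also prove complex versions, and we extend the known #P-hardness results to arbitrary, even non-computable, activities.

## 1. Introduction

Fix $\Delta\ge3$ and put $\lambda^*=(\Delta-1)^{\Delta-1}/\Delta^\Delta$. The independence polynomial of a graph $G$ is $Z_G(\lambda)=\sum_I\lambda^{|I|}$, summed over independent sets. If $G$ has a root $v$, split this sum as $Z_G^{\rm in}+Z_G^{\rm out}$ according to whether $v\in I$. The *ratio* of $G$ is the rational function
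$$R_G=Z_G^{\rm in}/Z_G^{\rm out},$$
with common factors cancelled.

A *gadget* is a rooted graph of maximum degree at most $\Delta$ whose root has degree one. Following [1], it *implements $y$ with error $\varepsilon$ at $\lambda$* if $Z_G^{\rm out}(\lambda)\neq0$ and $|R_G(\lambda)-y|\le\varepsilon$.

### Previous results

The main theorem of Galanis, Goldberg and Štefankovič is the following.

**Theorem A** ([1, Theorem 1]). *For every $\lambda<-\lambda^*$, $y\in\mathbb R$ and $\varepsilon>0$, some bipartite gadget implements $y$ with error $\varepsilon$ at $\lambda$.*

The strongest extensions I know of are these.

- Bezáková, Galanis, Goldberg and Štefankovič [2] construct such gadgets in time polynomial in the bit lengths of $y$ and $\varepsilon$, for rational $\lambda<-\lambda^*$. They do the same for complex targets when $\lambda\in\mathbb Q[i]$ is non-real and lies outside a certain cardioid. At all these activities they prove that approximating $Z_G(\lambda)$ is #P-hard.
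- De Boer, Buys, Guerini, Peters and Regts [3] show that the activities at which ratios are dense in $\mathbb C$ have the same closure as the zeros of $Z_G$, over graphs of maximum degree at most $\Delta$. This closure lies in the closure of the #P-hard points of $\mathbb Q[i]$.

In all of these results the activity is fixed first and the gadget is built for it. Continuity extends a gadget's validity only to a neighbourhood that depends on the target and on $\varepsilon$.

### New results

**Theorem 1.** *Let $K\subset(-\infty,-\lambda^*)$ be a compact interval. There is a finite set $E\subset K$ of algebraic numbers such that the following holds for every continuous $f:K\to\mathbb R$ and every $\varepsilon\in(0,1/2)$.*

*(a) There is a gadget $T$ which is a tree and satisfies $|R_T(\lambda)-f(\lambda)|\le\varepsilon$ for all $\lambda\in K$.*

*(b) There is a single bipartite gadget $G$ that implements $f(\lambda)$ with error $\varepsilon$ at every $\lambda\in K\setminus E$.*

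*(c) If $f$ is real-analytic on $K$, then $T$ and $G$ can be chosen with $O_{\Delta,K,f}\big((\log(1/\varepsilon))^C\big)$ vertices, where $C$ is an absolute constant.*

*Moreover, every $\lambda_0<-\lambda^*$ has a neighbourhood $K$ for which one can take $E=\emptyset$.*

Theorem A, which we use in the proof, is the statement at a single point. The range of $K$ is optimal. Indeed, induction with the recursion in Lemma 5 shows that gadget ratios lie in $[-1/\Delta,0]$ when $-\lambda^*\le\lambda\le0$, and in $(0,\lambda]$ when $\lambda>0$.

The set $E$ consists of common zeros of $Z^{\rm in}$ and $Z^{\rm out}$. I do not know whether it can always be taken empty. For trees, cancelling common factors is unavoidable, because every forest $F$ has $Z_F(-1)\in\{0,\pm1\}$.

Shearer [6] showed that for each $\lambda<-\lambda^*$ some graph of maximum degree at most $\Delta$ has $Z_G(\lambda)\le0$. Theorem 1 gives one graph for a whole interval, with any prescribed sign pattern.

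**Corollary 2.** *For disjoint compact sets $K_+,K_-\subset(-\infty,-\lambda^*)$, there is a forest $F$ of maximum degree at most $\Delta$ with $Z_F\ge0$ on $K_+$ and $Z_F\le0$ on $K_-$.*

*Proof.* Apply Theorem 1(a) with $1+f=\pm1$ on $K_\pm$. Let $F$ be the disjoint union of $T$ and $T-v$, where $v$ is the root. Then $Z_F=(Z_T^{\rm out})^2(1+R_T)$. ∎

For the complex results, let $\Omega$ be the set of $\lambda\in\mathbb C$ at which bipartite gadgets implement $-1$ with arbitrarily small error. By Theorem A, $\Omega$ contains $(-\infty,-\lambda^*)$. It also contains every zero of $Z_G$ for $G$ of maximum degree at most $\Delta$, and every point at which gadget ratios are dense in $\mathbb C$ (see §2).

**Theorem 3.** *(a) Every point of $\Omega$ is the centre of a closed disc $U$ with the following property. If $f$ is holomorphic near $U$ and real on $U\cap\mathbb R$, and $\varepsilon>0$, then one bipartite gadget implements $f(\lambda)$ with error $\varepsilon$ at every $\lambda\in U$. In particular, $\Omega$ is open.*

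*(b) Every measurable $f:\Omega\to\mathbb C$ with $f(\bar\lambda)=\overline{f(\lambda)}$ is the almost-everywhere limit of a sequence of ratios of tree gadgets.*

**Theorem 4.** *For every $\lambda\in\Omega$, and in particular for every real $\lambda<-\lambda^*$, the following problems are #P-hard on bipartite graphs of maximum degree at most $\Delta$:*

- *approximating $|Z_G(\lambda)|$ within a factor $1.001$;*
- *approximating $\arg Z_G(\lambda)$ within $\pi/5$.*

*Any answer is allowed when $Z_G(\lambda)=0$. For $K$ and $E$ as in Theorem 1, the same reduction works for all $\lambda\in K\setminus E$.*

Theorem 4 makes no rationality or computability assumption on $\lambda$. We derive it from one known case.

**Theorem B** ([2, Theorems 1 and 2], with $\lambda=-1$ and $\Delta=3$). *For bipartite $H$ of maximum degree at most $3$, it is #P-hard to approximate $|Z_H(-1)|$ within a factor $1.01$. It is also #P-hard to find the sign of $Z_H(-1)$. Any answer is allowed when $Z_H(-1)=0$.*

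**Plan of the proof.** In §3 we show that an exact activity $-1$ would implement every rational function of $\lambda$, and that an approximate $-1$ can correct its own error. It then suffices to find one gadget whose ratio is close to $-1$ throughout $K$. Theorem A provides such gadgets locally. In §4 we glue them, although we know nothing about any of them away from its own small interval.

## 2. Preliminaries

We allow vertices to carry individual activities. The *vector* of a rooted graph is $(Z^{\rm in},Z^{\rm out})^{\mathsf T}$. Write $\mathbb C^*=\mathbb C\setminus\{0\}$.

To *attach* a gadget $A$ at a vertex is to identify its root with that vertex. This changes the activity of the vertex from $\lambda$ to $R_A$, and multiplies all partition functions by $Z_A^{\rm out}$. We attach gadgets only at vertices of degree at most two, so the degree bound is preserved.

Put
$$M_\mu=\begin{pmatrix}0&\mu\\1&1\end{pmatrix},\qquad g_\mu(t)=\frac{\mu}{1+t},\qquad g=g_\lambda .$$
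Joining a new root of activity $\mu$ to the old root multiplies the vector by $M_\mu$ and applies $g_\mu$ to the ratio. So a path with activities $\mu_1,\dots,\mu_n$, rooted at its first vertex, has vector $M_{\mu_1}\cdots M_{\mu_n}(0,1)^{\mathsf T}$ and ratio $g_{\mu_1}\cdots g_{\mu_n}(0)$. Products of maps denote compositions. We call such a product a *word* in the letters $\mu_i$.

Our formulas for ratios are identities of rational functions. By continuity, they hold at every $\lambda$ near which both sides are continuous maps to the Riemann sphere, even if $Z^{\rm in}$ and $Z^{\rm out}$ both vanish there.

**Lemma 5** (Weitz [4], Bencs [5]). *Every rooted graph with vertex activities has the same ratio, as a rational function, as a rooted tree. Each tree vertex is a copy of an original vertex, with the same activity and no larger degree, and the root is a copy of the root.*

*Proof.* Let the root $v$ have activity $x_v$ and neighbours $u_1,\dots,u_d$. Root $G_i=G-\{v,u_1,\dots,u_{i-1}\}$ at $u_i$. The product of the quantities $1+R_{G_i}=Z_{G_i}/Z_{G_i-u_i}$ telescopes, giving $R_G=x_v/\prod_i(1+R_{G_i})$. Apply induction to the $G_i$. ∎

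We can now check the claims about $\Omega$. Suppose some graph of maximum degree at most $\Delta$ has $Z_G(\lambda)=0$. Then so does a tree with the same degree bound [5]. As in [1], a smallest such tree, rooted at a leaf, implements $-1$ exactly. (For $\lambda=-1$, use the four-vertex path.) If no such graph exists, then no $Z^{\rm out}$ vanishes at $\lambda$, so density of gadget ratios gives $\lambda\in\Omega$ by Lemma 5.

## 3. From one seed to all functions

A *template* is a rooted bipartite graph of maximum degree at most three in which some vertices of degree at most two are marked. Marked vertices have a variable activity $a$, and the others have activity $\lambda$. The root must be unmarked and of degree one, except that we also allow a single vertex, marked or not.

To *substitute* a gadget $A$ into a template is to attach a copy of $A$ at each marked vertex. This sets $a=R_A$.

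Call $r\in\mathbb Q(\lambda)\cup\{\infty\}$ *exact* if some template has, at $a=-1$, a vector that has ratio $r$ and is nonzero for every $\lambda\in\mathbb C^*$.

**Lemma 6.** *The words in the letters $\lambda,-1,1,-2$ form a subgroup $\Gamma$ of $\mathrm{PGL}_2(\mathbb Q(\lambda))$. It contains the maps $t+1$, $-t$, $2t$, $\lambda t$ and $-1/t$. Every element of $\mathbb Q(\lambda)\cup\{\infty\}$ is exact.*

*Proof.* The single-vertex templates show that $\lambda$ and $-1$ are exact.

For $1$ we use the gadget in [1, Figure 2]. Take a hexagon with activities $\lambda,\lambda,a,a,\lambda,a$ in cyclic order, rooted at the first vertex. At $a=-1$ its vector is $(-\lambda,\lambda^2)^{\mathsf T}$. Successively join new roots of activities $a,a,\lambda$. The vector becomes $(-\lambda^2,-\lambda^2)^{\mathsf T}$, so $1$ is exact.

Let $\tau=g_{-1}$. Then $\tau^3=\mathrm{id}$ and $\tau^2(t)=-1-1/t$. Hence for $\mu\ne0$,
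$$g_\mu\tau^2(t)=-\mu t,\qquad \tau^2g_\mu g_\mu\tau^2(t)=t-1-1/\mu. \tag{1}$$
In particular $g_1\tau^2(t)=-t$. A translation composed with $t\mapsto-t$ is an involution. So some word in $\mu,\pm1$ that contains $\mu$ equals the identity, and therefore $g_\mu^{-1}$ is a word in $\mu,\pm1$. Thus the words over any alphabet of nonzero letters containing $\pm1$ form a group.

Suppose the alphabet consists of $\lambda$, $\pm1$ and some other nonzero exact integers. Then $\gamma(0)$ is exact for every $\gamma$ in the group. To see this, write $\gamma=g\,g^{-1}\gamma$ as a word beginning with $\lambda$, build the corresponding path, and attach the templates of its letters. For $\lambda\in\mathbb C^*$ and $a=-1$, these templates have $Z^{\rm out}\ne0$ and all the matrices $M_\mu$ are invertible. So the resulting vector is nonzero.

Start with the alphabet $\{\lambda,\pm1\}$. Taking $\mu=1$ in (1) gives $t\mapsto t-2$, so $-2$ is exact. Add it to the alphabet. By (1), $\Gamma$ contains $2t$ and $\lambda t$. It therefore contains $t\pm1$, by conjugation, and $-1/t=\tau(t-1)$. So all integers are exact.

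Finally, add all nonzero integers to the alphabet. The group now contains all scalings by $c\lambda^k$ with $c\in\mathbb Q\setminus\{0\}$, hence all translations by elements of $\mathbb Q[\lambda]$. It also contains $-1/t$. By Euclid's algorithm it acts transitively on $\mathbb Q(\lambda)\cup\{\infty\}$. ∎

The next lemma corrects the error in an approximate $-1$ without knowledge of $\lambda$. The idea of a word whose first-order errors cancel comes from inverse-free Solovay–Kitaev algorithms [7, 8].

**Lemma 7.** *There is a template, with ratio $N(\lambda,a)$, such that every compact $L\subset\mathbb C^*$ has a constant $\eta=\eta(L)\in(0,1)$ with the following property. If $\lambda\in L$ and $|a+1|\le\eta$, then the template has $Z^{\rm out}\ne0$ and*
$$|N(\lambda,a)+1|\le\frac{|a+1|^2}{2\eta}.$$

*Proof.* The involution $\sigma(t)=-1-t$ lies in $\Gamma$. Write it as a word whose first three letters are $\lambda$. Replace each letter by the ratio of its template, which is a function of $\lambda$ and $a$. Call the resulting word $w_a$, and let $\widetilde w_a$ be the same word reversed. Direct calculation gives $g_\mu=\sigma g_\mu^{-1}\sigma$ for every $\mu\neq0$. Hence
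$$\widetilde w_a=\sigma w_a^{-1}\sigma .$$

Put $\delta=|a+1|$, and let $S$ be a matrix of $\sigma$ with $S^2=I$. Then $w_a$ has a matrix $S+P$ with $P=O(\delta)$, uniformly on $L$. We have
$$(S+P)^2=I+SP+PS+O(\delta^2),$$
and $SP+PS$ commutes with $S$. Therefore
$$w_aw_a\widetilde w_a\widetilde w_a=w_a^2\,\sigma\,w_a^{-2}\,\sigma=\mathrm{id}+O(\delta^2).$$

Delete the first two letters from the word on the left. What remains still begins with $\lambda$, so it defines a template. Since $g^{-2}(t)=-1+\lambda t/(\lambda-t)$, its ratio is
$$N=g^{-2}\big(O(\delta^2)\big)=-1+O(\delta^2).$$
At $a=-1$ its vector is nonzero and its ratio is finite, so $Z^{\rm out}\ne0$. By compactness, any sufficiently small $\eta$ works. ∎

Given $L$, a *seed* on a compact set $U\subseteq L$ is a gadget $A$ with $|R_A+1|<\eta(L)$ on $U$. Put $A_0=A$, and obtain $A_{k+1}$ by substituting $A_k$ into the template of Lemma 7. Then
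$$|R_{A_k}+1|\le 2\cdot 2^{-2^k}\ \text{ on }U,\qquad |A_k|\le C_0^{\,k}\,|A|, \tag{2}$$
where $C_0$ is an absolute constant and $|A|$ is the number of vertices. If $A$ is bipartite, so is $A_k$. If $\lambda\in U$ and $Z_A^{\rm out}(\lambda)\ne0$, then $Z_{A_k}^{\rm out}(\lambda)\ne0$.

**Proposition 8.** *Let $A$ be a seed on $U$.*

*(i) Every $r\in\mathbb Q(\lambda)\cup\{\infty\}$ is a uniform limit of gadget ratios on $U$, in the spherical metric.*

*(ii) Let $p$ be a polynomial of degree at most $n$ with coefficients in $2^{-n}\mathbb Z\cap[-2^n,2^n]$. There is a gadget $G$ with $|R_G-p|\le2^{-n}$ on $U$ and with $O_L(n^C|A|)$ vertices, where $C$ is absolute. On $U$, the polynomial $Z_G^{\rm out}$ vanishes only where $Z_A^{\rm out}$ does. If $A$ is bipartite, so is $G$.*

*(iii) If $A$ is a tree, then $R_G$ is also the ratio of a tree gadget satisfying the same size bound.*

*Proof.* (i) Substitute $A_k$ into a template for $r$ and let $k\to\infty$. The template's vector at $a=-1$ is nowhere zero on $U$, so the ratios converge uniformly.

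(ii) Conjugating by $t\mapsto2t$ doubles a translation. So translation by an integer of absolute value at most $4^n$ is a word of length $O(n)$ in $\Gamma$. By Horner's rule, $p=\gamma(0)$ for a word $\gamma$ of length $m=O(n^2)$. We may assume that $m\ge n$ and that $\gamma$ begins with $\lambda$. Substitute $A_k$ into the corresponding template.

There is a constant $B=B(L)$ with the following properties. The vector of the path with exact letters has norm at least $B^{-m}$, and $|p|\le B^m$ on $L$. A sufficiently small error $\delta$ in $a$ changes that vector by at most $B^m\delta$. So for a suitable $B_1=B_1(L)$, the condition $\delta\le B_1^{-m}$ keeps the second coordinate nonzero and gives the required accuracy. It also keeps $Z^{\rm out}$ nonzero for the templates of the four letters. By (2), $k=\log_2m+O_L(1)$ suffices, which gives the size bound.

(iii) All cycles in these templates lie in copies of the fixed template for $1$. Replace that template by its tree from Lemma 5. This preserves all ratios and changes only absolute constants. ∎

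## 4. Gluing seeds on the real line

In this section $\lambda<0$, and $\mathbb P=\mathbb R\cup\{\infty\}$ is the real projective line. A *branch* is a rooted graph of maximum degree at most $\Delta$ whose root has degree at most two.

### 4.1 A construction that never degenerates

If $b$ is a gadget ratio, then the map $g_b$ degenerates at the zeros and poles of $b$, and we have no control over where these lie. We need a way to use $b$ that gives an invertible map whatever its value.

Take a hexagon $e_1\dots e_6$ with activities $\lambda$. For $i=1,2,3$, add a vertex $p_i$ of activity $x_i$, adjacent to $e_{2i-1}$ and $e_{2i}$. The result is three triangles joined by three edges. The $i$th triangle alone has partition function $y_i=1+2\lambda+x_i$.

Apply inclusion–exclusion to the three joining edges. Two of them cannot both be fully occupied, since that would occupy two vertices of one triangle. So the partition function is
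$$y_1y_2y_3-\lambda^2(y_1+y_2+y_3).$$
With root $p_3$ and $x_3=\lambda$, this gives
$$Z^{\rm in}=\lambda(y_1y_2-\lambda^2),\qquad Z^{\rm out}=(1+2\lambda)(y_1y_2-\lambda^2)-\lambda^2(y_1+y_2).$$
Define
$$\ell(x)=\frac{1+2\lambda+x}{\lambda},\qquad \rho_c(t)=\frac{t+c}{1-ct},\qquad q(t)=\frac1{t+2+1/\lambda}.$$
Since $y_i=\lambda\,\ell(x_i)$, the ratio equals $q\big(\rho_{\ell(x_2)}(\ell(x_1))\big)$.

Join $p_1$ to the root of a branch with ratio $t$, and attach a gadget with ratio $b$ at $p_2$. The result is a branch with ratio $h_b(t)$, where
$$h_b=q\,\rho_{\ell(b)}\,\ell\,g .$$

As $c$ ranges over $\mathbb P$, including $\infty$, the maps $\rho_c$ continuously parametrise the rotation group $\mathrm{PSO}(2)$. For $\lambda<0$, the map $g$ preserves the orientation of $\mathbb P$, while $\ell$ and $q$ reverse it. So $h_b$ is an element of $\mathrm{PSL}_2(\mathbb R)$ that depends continuously on $\lambda\in(-\infty,0)$, *even at the zeros and poles of $b$*.

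A *safe word* is a composition of maps $g$ and $h_b$, for any gadget ratios $b$, whose outermost map is $g$. A safe word $w$ turns a branch with ratio $t$ into a gadget with ratio $w(t)$. It has coefficients in $\mathbb Q(\lambda)$, and it defines a continuous map $\lambda\mapsto w_\lambda$ from $(-\infty,0)$ to $\mathrm{PSL}_2(\mathbb R)$.

**Lemma 9.** *For $\lambda_0<-\lambda^*$, the values $w_{\lambda_0}$ of safe words are dense in $\mathrm{PSL}_2(\mathbb R)$.*

*Proof.* Work at $\lambda_0$, and let $\Sigma$ be the closed semigroup generated by $g$ and the maps $h_b$. By Theorem A, $\Sigma$ contains $h=q\rho\ell g$ for every $\rho\in\mathrm{PSO}(2)$.

Let $\gamma\in\Sigma$. Represent $\rho$ by the rotation matrix of angle $\theta$, and fix matrices for the other maps. The trace of $\gamma h$ changes sign when $\theta$ increases by $\pi$, so it vanishes for some $\theta$. For this $h$ we have $(\gamma h)^2=\mathrm{id}$, so $\gamma^{-1}=h\gamma h\in\Sigma$. Thus $\Sigma$ is a group.

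It follows that $\Sigma$ contains $q\,\mathrm{PSO}(2)\,q^{-1}$. This is the stabiliser of the point $z=q(-i)=1/(\kappa-i)$ of the upper half-plane, where $\kappa=2+1/\lambda_0$. Such a stabiliser is a maximal subgroup of $\mathrm{PSL}_2(\mathbb R)$.

Suppose $g$ fixed $z$. Then $z^2+z=\lambda_0$, so $\operatorname{Re}z=-1/2$ and $|z|^2=-\lambda_0$. The first equation forces $\kappa=-1$. Then $\lambda_0=-1/3$ and $|z|^2=1/2$, contradicting the second.

Hence $\Sigma=\mathrm{PSL}_2(\mathbb R)$. Composing with an outermost $g$ preserves density. ∎

### 4.2 Absorbing an arbitrary input

Define the Möbius map
$$\varphi_\lambda(X)=\frac1{1+g(g(X))}.$$
It is invertible for every $\lambda\ne0$, and $\varphi_\lambda(-1)=1$. If $X$ and $Y$ are gadget ratios, then $Y\cdot\varphi(X)=g_Y(g(g(X)))$ is the ratio of a branch. So for a safe word $w$, the formula
$$\Psi(\lambda,Y)=w_\lambda\Big(Y\cdot\varphi_\lambda\big(w_\lambda(Y)\big)\Big) \tag{3}$$
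sends gadget ratios to gadget ratios. As a map on $(-\infty,0)\times\mathbb P$, it is defined and continuous on the open set where the product is neither $0\cdot\infty$ nor $\infty\cdot0$.

**Lemma 10.** *Let $\lambda_0<-\lambda^*$ and $\eta>0$. There are a safe word $w$, a compact interval $J$ with $\lambda_0$ in its interior, and an element $s\in\mathbb Q(\lambda)\cup\{\infty\}$ such that:*

*(i) for all $\lambda\in J$ and all $Y\in\mathbb P$, the value $\Psi(\lambda,Y)$ is defined and $|\Psi(\lambda,Y)+1|<\eta$;*

*(ii) for all $\lambda<0$, the value $\Psi(\lambda,s(\lambda))$ is defined and equals $-1$.*

*Proof.* Part (ii) holds for every safe word, with $s(\lambda)=w_\lambda^{-1}(-1)$, because the second factor in (3) then equals $1$.

For (i), work at $\lambda_0$ and use the coordinate
$$\xi=\xi(X)=1+\frac2{\lambda_0}+\frac2{1+X}.$$
Then $X=-1$ corresponds to $\xi=\infty$, and $\varphi_{\lambda_0}(X)=(\xi-1)/(\xi+1)$. For $Q>1$ put
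$$u(X)=\frac{Q-\xi}{Q+\xi}.$$
This is a composition of two orientation-reversing maps, so $u\in\mathrm{PSL}_2(\mathbb R)$.

Evaluate (3) with $u^{-1}$ in place of $w_{\lambda_0}$. Writing $Y=u(X)$, the product in (3) is
$$\frac{Q-\xi}{Q+\xi}\cdot\frac{\xi-1}{\xi+1}=\frac{Q-\xi'}{Q+\xi'},\qquad\text{where}\quad \xi'=\frac{Q}{Q+1}\Big(\xi+\frac Q\xi\Big).$$
No zero of either factor is a pole of the other, so the product is defined for all $\xi\in\mathbb P$. The output of (3) has coordinate $\xi'$, and
$$|\xi'|\ge\frac{Q}{Q+1}\cdot2\sqrt Q\ge\sqrt Q .$$
So for large $Q$, the output is within $\eta/2$ of $-1$ for every $Y\in\mathbb P$.

Since $\mathbb P$ is compact, the output remains defined and within $\eta$ of $-1$, for all $Y$, whenever $(\lambda,w_\lambda)$ is close enough to $(\lambda_0,u^{-1})$. Choose $w$ by Lemma 9, and then choose $J$ by continuity. ∎

**Proposition 11.** *Every compact $K\subset(-\infty,-\lambda^*)$ has a seed which is a tree.*

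*Proof.* Take $L=K$ and $\eta=\eta(L)$. Cover $K$ by finitely many intervals $J_1,\dots,J_r$ from Lemma 10, with corresponding $\Psi_i$ and $s_i$. We construct a seed on $U_i=K\cap(J_1\cup\dots\cup J_i)$ by induction. Any gadget is a seed on $U_0=\emptyset$.

Suppose $U_{i-1}$ has a seed. By Lemma 10(ii), the compact set $\{(\lambda,s_i(\lambda)):\lambda\in U_{i-1}\}$ lies in the open set where $\Psi_i$ is defined and $|\Psi_i+1|<\eta$. So Proposition 8(i) provides a gadget ratio $Y$, uniformly close to $s_i$ on $U_{i-1}$, such that
$$|\Psi_i(\lambda,Y(\lambda))+1|<\eta\qquad(\lambda\in U_{i-1}).$$
By Lemma 10(i), the same inequality holds on $J_i$, however $Y$ behaves there. Hence the gadget with ratio $\Psi_i(\lambda,Y(\lambda))$ is a seed on $U_i$.

Finally, apply Lemma 5 to the seed on $U_r=K$. ∎

### 4.3 Proof of Theorem 1

Let $A$ be a tree seed on $K$, and let $E$ be the set of zeros of $Z_A^{\rm out}$ in $K$. This integer polynomial has constant term $1$, so $E$ is a finite set of algebraic numbers.

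By the Weierstrass theorem, $f$ is within $\varepsilon/2$ on $K$ of a polynomial $p$ with dyadic rational coefficients. Proposition 8(ii) and (iii), with $n$ large, give (a) and (b).

If $f$ is analytic, Bernstein's theorem gives a polynomial of degree $d=O(\log(1/\varepsilon))$ within $\varepsilon/4$ of $f$ on $K$. Its supremum on $K$ is bounded independently of $\varepsilon$, so its coefficients are at most $e^{O(d)}$ in absolute value. After rounding them, we can take $n=O(\log(1/\varepsilon))$ in Proposition 8. This proves (c).

For the last assertion, fix a compact neighbourhood $L\subset\mathbb C^*$ of $\lambda_0$. Theorem A gives a bipartite gadget $A$ with $Z_A^{\rm out}(\lambda_0)\ne0$ and $|R_A(\lambda_0)+1|<\eta(L)$. Both conditions persist on an interval $K\subset L$ around $\lambda_0$. Use $A$ as the seed for $G$, and its tree from Lemma 5 as the seed for $T$. ∎

## 5. Complex activities: proof of Theorem 3

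**Part (a).** Note that $0\notin\Omega$. As in the last paragraph of §4.3, each $\lambda_0\in\Omega$ is the centre of a closed disc $U$ carrying a bipartite seed whose $Z^{\rm out}$ has no zero in $U$. If $\lambda_0\notin\mathbb R$, shrink $U$ so that it misses $\mathbb R$, and extend $f$ to the conjugate disc by $f(\bar\lambda)=\overline{f(\lambda)}$.

By Runge's theorem, polynomials $p$ approximate $f$ uniformly on the union of $U$ and its conjugate. Replace $p$ by $\frac12\big(p(\lambda)+\overline{p(\bar\lambda)}\big)$, which has real coefficients. Round these to dyadic rationals and apply Proposition 8(ii). Taking $f=-1$ shows that $U\subset\Omega$.

**Part (b).** Fix a compact set $L\subset\Omega$ and put $\eta=\eta(L)$. Call $\lambda\in L$ *good* for a gadget ratio $R$ if $|R(\lambda)+1|<\eta$. Let $m$ be the supremum, over all gadgets, of the area of the set of good points.

*Claim: $m=\operatorname{area}(L)$.*

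Suppose instead that $\beta=\operatorname{area}(L)-m>0$. Since $\varphi_\lambda^{-1}(1)=-1$, there is a small open disc $D$ centred at $1$ such that, for all $\lambda\in L$,
$$Y\in D\ \text{ and }\ Y\cdot\varphi_\lambda(X)\in D\quad\Longrightarrow\quad|X+1|<\eta. \tag{4}$$

For large $k$, the map $Y\mapsto-1+2^{-k}/(Y-1)$ sends the complement of $D$ in the sphere to within $\eta/2$ of $-1$. This map lies in $\Gamma$. Write it as a word beginning with $\lambda$.

Given $\lambda_0\in L$, substitute into the templates of its letters a gadget whose ratio at $\lambda_0$ is sufficiently close to $-1$. We obtain $w\in\mathrm{PGL}_2(\mathbb Q(\lambda))$ that sends branch ratios to gadget ratios. For all $\lambda$ in a neighbourhood of $\lambda_0$, it maps the complement of $D$ into $\{|X+1|<\eta\}$. Cover $L$ by such neighbourhoods $V_1,\dots,V_r$, with maps $w_1,\dots,w_r$.

Choose a compact set $U$ of good points of some gadget, with $\operatorname{area}(U)>m-\beta/(2r)$. We may assume that $U$ avoids the finitely many points at which some $w_j$ degenerates. That gadget is a seed on $U$. By Proposition 8(i), there are gadget ratios $X$ and $Y_j$ so close on $U$ to $-1$ and $w_j^{-1}(-1)$, respectively, that every point of $U$ is good for each of
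$$X,\qquad w_j(Y_j),\qquad w_j\big(Y_j\cdot\varphi(X)\big)\qquad(1\le j\le r).$$

The points of $L$ that are not good for $X$ lie outside $U$ and have area at least $\beta$. So those in some $V_j$ have area at least $\beta/r$. By (4), almost every such point is good for $w_j(Y_j)$ or for $w_j(Y_j\cdot\varphi(X))$. One of these two gadget ratios therefore has a good set of area at least $\operatorname{area}(U)+\beta/(2r)>m$. This contradiction proves the claim.

Now let $\varepsilon>0$. By the claim, some compact $U\subseteq L$ with $\operatorname{area}(L\setminus U)<\varepsilon$ has a seed.

There is also a polynomial with real dyadic coefficients that is within $\varepsilon$ of $f$ on $L$ outside a set of area $\varepsilon$. To obtain it, approximate $f$ in measure by a conjugation-symmetric function that is constant on each of finitely many disjoint closed squares missing $\mathbb R$. Then apply Runge's theorem, symmetrise and round as in (a).

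By Proposition 8 and Lemma 5, some tree gadget has ratio within $2\varepsilon$ of $f$ on $L$ outside a set of area $2\varepsilon$. Apply this to a compact exhaustion $L_1\subseteq L_2\subseteq\cdots$ of $\Omega$, with $\varepsilon=2^{-n}$ for $L_n$. The Borel–Cantelli lemma gives convergence almost everywhere. ∎

## 6. Hardness: proof of Theorem 4

Let $A$ be a bipartite seed on a compact set $U$. We give one reduction that is valid at every $\lambda\in U$ with $Z_A^{\rm out}(\lambda)\ne0$. The theorem then follows by using the seeds from §4.3 and §5. The reduction stores the fixed graph $A$ and never uses the value of $\lambda$.

Fix a word of even length for $g^{-1}g_{-1}\in\Gamma$, appending $\tau^3$ if necessary. The product $W$ of its matrices satisfies $M_\lambda W=c\,M_{-1}$ for a scalar $c=c(\lambda)$. Taking determinants shows that $c$ is a nonzero monomial. Since $M_\mu=\operatorname{diag}(\mu,1)M_1$, we get
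$$M_1W=c\,\operatorname{diag}(-1/\lambda,\,1)\,M_1 . \tag{5}$$
Here $M_1$ is the constraint matrix of an edge. So (5) has the following meaning. Subdivide an edge $vu$ by vertices whose activities are the letters of the word, read from $v$. This has the same effect as multiplying the activity of $v$ by $-1/\lambda$ and the partition function by $c$.

Let $H$ be an $n$-vertex instance of Theorem B. We may assume that it is nonempty and has no isolated vertex, since an isolated vertex gives $Z_H(-1)=0$. Give its vertices activity $\lambda$. For each vertex $v$ of $H$ in turn, subdivide one edge at $v$ as above. The result is bipartite, has $O(n)$ vertices, and has partition function $c^nZ_H(-1)$.

The new vertices have degree two. Realise their activities by attaching the templates of the letters and substituting $A_k$. A small error $\delta$ in $a$ changes the weighted partition function by at most $e^{O(n)}\delta$, uniformly on $U$. So by (2), a choice $k=\log_2n+O(1)$ gives a graph $G$ with
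$$Z_G(\lambda)=\omega^n\big(Z_H(-1)+\theta\big),\qquad|\theta|\le10^{-3}.$$
Here $\omega\ne0$ is $c$ times the product of the factors $Z^{\rm out}$ along one subdividing path. It depends on $\lambda$ and $n$, but not otherwise on $H$. The graph $G$ is bipartite, has maximum degree at most $\Delta$, and is constructed in polynomial time.

Apply the same construction to the $n$-vertex graph $H_0$ consisting of disjoint edges and at most one three-vertex path. Call the result $G_0$. Each component of $H_0$ has partition function $-1$ at activity $-1$, so $Z_{H_0}(-1)=\pm1$, with known sign. If the integer $Z_H(-1)$ is nonzero, then
$$\frac{Z_G(\lambda)}{Z_{G_0}(\lambda)}=\pm Z_H(-1)\,(1+\theta'),\qquad|\theta'|<0.003 .$$

Approximations to $|Z_G(\lambda)|$ and $|Z_{G_0}(\lambda)|$ within a factor $1.001$ therefore give $|Z_H(-1)|$ within a factor $1.01$. Approximations to their arguments within $\pi/5$ give $\arg Z_H(-1)$ with error less than $\pi/2$, which determines the sign. Theorem B completes the proof. ∎
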